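\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boB}{\mathcal{B}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boG}{\mathcal{G}}
\newcommand{\boO}{\mathcal{O}}
\newcommand{\boV}{\mathcal{V}}
\newcommand{\boW}{\mathcal{W}}
\newcommand{\boX}{\mathcal{X}}
\newcommand{\loc}{{\rm loc}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{step}{Step}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Soliton resolution for the three-dimensional Gross-Pitaevskii equation with a generic interaction}
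\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for a Baire generic many-body perturbation of the Gross-Pitaevskii equation on $\R^3$, every finite energy solution splits at large times into finitely many travelling waves, up to an error which vanishes in uniformly local norms. Nothing is assumed on the size, the symmetries or the vortices of the solution.
\end{abstract}

\section{Introduction}

This paper deals with the large time behaviour of the solutions to
\begin{equation}
\label{GP}
\tag{GP$_\boV$}
i \Psi_t + \Delta \Psi = \big( \eta + N(\eta) \big) \Psi \ \ {\rm on} \ \R \times \R^3, \qquad \eta = \eta(\Psi) \equiv |\Psi|^2 - 1.
\end{equation}
Here $N$ is the $L^2$-gradient of a translation invariant functional $\boV(\eta)$, which we call the interaction. The case $\boV = 0$ is the Gross-Pitaevskii equation. The modulus of $\Psi$ is required to tend to $1$ at infinity, in the sense that the Ginzburg-Landau energy
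$$E(\Psi) = \frac{1}{2} \int_{\R^3} |\nabla \Psi|^2 + \frac{1}{4} \int_{\R^3} (1 - |\Psi|^2)^2 \equiv \int_{\R^3} e(\Psi)$$
is finite. Equation \eqref{GP} is reversible in time, and has the Hamiltonian
$$H(\Psi) = E(\Psi) + \frac{1}{2} \boV \big( \eta(\Psi) \big).$$
Two kinds of solutions stand out. The first ones are the small sound waves, with dispersion relation
$$\omega(\xi) = |\xi| \sqrt{2 + |\xi|^2},$$
and sound velocity $\sqrt{2}$. The second ones are the travelling waves $Q(x - c t)$.

On the line, the travelling waves of the Gross-Pitaevskii equation are the dark solitons. B\'ethuel, Gravejat, Saut and Smets \cite{BGSS} proved the orbital stability of the black soliton, and pointed to numerical evidence for a stronger form of stability. Asymptotic stability was obtained in \cite{BGSm, GS}. Using integrability, Cuccagna and Jenkins \cite{CJ} decomposed localized solutions into solitons inside the sound cone. Behind these results lies a general question: are the travelling waves the only structures which survive at large times?

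In dimension three, integrability is not available. Travelling waves were computed by Jones and Roberts \cite{JR}, and constructed in \cite{BOS, BGS, Maris}. The slow ones carry a vortex ring, none is supersonic \cite{Grav}, and those which minimize the energy at fixed momentum form orbitally stable sets \cite{CM}. Scattering is known for small data with additional decay \cite{GNT} or angular regularity \cite{GHN}. It is conjectured to hold below the least energy of the travelling waves (see \cite[Conjecture 1.4]{GNT}). We are not aware of any description of general large solutions.

Among non-integrable equations, the resolution into solitons is known mainly for energy-critical wave equations, either with symmetry \cite{DKM, JL} or along one sequence of times \cite{DJKM}. For Schr\"odinger equations with null condition at infinity, Tao \cite{Tao} constructed an attractor in dimension at least five, whose elements are not known to be solitons (see \cite{HJW} for recent work in dimension three). Komech has conjectured that travelling waves attract all the finite energy solutions of a \emph{generic} translation invariant Hamiltonian equation (see \cite{KK}). This is known for a particle coupled to a linear field \cite{KS}. We prove here a statement of this kind for \eqref{GP}.

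We first describe the interactions. We say that $\boV$ has \emph{finite range} if
\begin{equation}
\label{range}
\boV(\eta) = \int_{\R^3} G(\mu * \eta), \qquad {\rm so \ that} \qquad N(\eta) = \sum_{i = 1}^m \check{\mu}_i * \partial_i G(\mu * \eta).
\end{equation}
Here $m \geq 1$ is arbitrary, $\mu \in \boC_c^\infty(\R^3, \R^m)$, $\check{\mu}(x) = \mu(- x)$, and $G$ is a smooth real function on $\R^m$ such that $|G(y)| \leq C |y|^2$ and $|D^2 G(y)| \leq C |y|$. Since $\mu * \eta$ is bounded in terms of the energy, the behaviour of $G$ at infinity is irrelevant at any given energy. Polynomial terms in $G$ correspond to interactions between three or more bodies. Functionals of averaged densities, such as \eqref{range}, are used to model superfluid helium \cite{Dalfovo}.

The finite range interactions form a vector space. We define $\| \boV \|$ as the least number $\kappa$ such that, for any $\eta$ and $\tilde{\eta}$ in $L^2(\R^3, \R)$,
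\begin{equation}
\label{norm}
|\boV(\eta)| \leq \kappa \| \eta \|_{L^2}^2, \qquad \| N(\eta) - N(\tilde{\eta}) \|_{W^{5, 1}} \leq \kappa \big( \| \eta \|_{L^2} + \| \tilde{\eta} \|_{L^2} \big) \| \eta - \tilde{\eta} \|_{L^2}.
\end{equation}
This number is finite by Young's inequality. The completion for this norm consists of translation invariant $\boC^1$ functionals on $L^2$, which still satisfy \eqref{norm}. Their range may be infinite, but their tails are integrable. We denote by $\boB$ the open ball of radius $\frac{1}{4}$ in this Banach space. Its center is the Gross-Pitaevskii equation, and
\begin{equation}
\label{coercive}
\frac{1}{2} E \leq H \leq \frac{3}{2} E
\end{equation}
for any $\boV \in \boB$.

Let $\boX^1$ be the set of maps in $H^1_\loc(\R^3, \C)$ with finite energy. By a \emph{solution}, we always mean a distributional solution on $\R \times \R^3$ such that $E(\Psi(t))$ is bounded in $t$. The Cauchy theory of \cite{BS, Gerard} (see also \cite{Laire}) carries over to \eqref{GP}.

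\begin{prop}
\label{cauchy}
Let $\boV \in \boB$ and $\Psi_0 \in \boX^1$. There exists a unique solution $\Psi$ such that $\Psi(0) = \Psi_0$. It satisfies $\Psi - \Psi_0 \in \boC^0(\R, H^1)$, and $H(\Psi(t))$ is constant.
\end{prop}

A \emph{soliton} is a non-constant map $Q \in \boX^1$, tending to $1$ at infinity, such that $Q(x - c t)$ is a solution for some speed $c \in \R^3$. Given $A > 0$, we compare two maps by means of
$$d_A(u_1, u_2) \equiv \sup_{y \in \R^3} \inf_{\theta \in \R} \| u_1 - e^{i \theta} u_2 \|_{L^4(B(y, A))} + \big\| |u_1|^2 - |u_2|^2 \big\|_{L^{5/2}(\R^3)}.$$
Both terms involve the whole space. The exponents may be replaced by any $p < 6$ and any $2 < q < 3$, by interpolation. Solitons are superposed by multiplication, an empty product being equal to $1$. We can now state the main theorem.

\begin{theorem}
\label{resolution}
There exists a dense $G_\delta$ subset $\boG$ of $\boB$ with the following property. Let $\boV \in \boG$, let $\Psi$ be any solution to \eqref{GP}, and let $(t_n)$ be any sequence such that $|t_n| \to + \infty$. Up to a subsequence, there exist an integer $J \geq 0$, solitons $Q_1, \ldots, Q_J$ with speeds $|c_j| \leq \sqrt{2}$, and points $x_n^j$ with $|x_n^i - x_n^j| \to + \infty$ for $i \neq j$, such that
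$$\sup_{|s| \leq A} d_A \Big( \Psi(t_n + s), \prod_{j = 1}^J Q_j(\cdot - x_n^j - c_j s) \Big) \to 0, \ {\rm as} \ n \to + \infty,$$
for any $A > 0$. Moreover, $\sum_j H(Q_j) \leq H(\Psi)$.
\end{theorem}

The resolution is uniform in the following sense. The total time that a solution spends away from the superpositions of well separated solitons is bounded in terms of its energy.

\begin{theorem}
\label{uniform}
Let $\boV \in \boG$. Given any positive numbers $H_0$, $A$ and $\varepsilon$, there exists an integer $n_0$ with the following property. For any solution with $H(\Psi) \leq H_0$, and any time $t$ outside some union of $n_0$ unit intervals, there exist solitons $Q_1, \ldots, Q_J$ such that $\sum_j H(Q_j) \leq H_0$, and
\begin{equation}
\label{good}
d_A \Big( \Psi(t), \prod_{j = 1}^J Q_j \Big) + \sum_{i \neq j} \int_{\R^3} \min \big\{ e(Q_i), e(Q_j) \big\} \leq \varepsilon.
\end{equation}
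\end{theorem}

As a consequence, we identify the sharp threshold for decay, in agreement with the conjecture in \cite{GNT}, and we rule out breathers.

\begin{cor}
\label{threshold}
Let $\boV \in \boG$.

$(i)$ Solitons exist, their speeds satisfy $|c| \leq \sqrt{2}$, and the infimum $H_*$ of $H$ over all the solitons is positive.

$(ii)$ If $H(\Psi) < H_*$, then $d_A(\Psi(t), 1) \to 0$, as $|t| \to + \infty$, for any $A > 0$.

$(iii)$ A solution which is periodic in time, up to a translation and a constant phase, is a travelling wave.
\end{cor}

\begin{remark}
The set $\boG$ contains arbitrarily small interactions, but we do not prove that it contains $\boV = 0$, nor any isotropic or finite range interaction. We do not prove either that the remainder is asymptotic to a linear wave in the energy norm, or that the solitons are independent of the sequence $(t_n)$. The argument uses the integrability in time of the dispersive decay, which fails in dimensions one and two.
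\end{remark}

The proofs rest on a classification of the solutions which exchange no sound with infinity. We call \emph{test wave} with symbol $f \in \boC_c^\infty(\R^3 \setminus \{ 0 \})$ the function
$$\varphi(t, x) = \int_{\R^3} e^{i (x \cdot \xi + t \omega(\xi))} f(\xi) d\xi.$$
We fix an even, non-negative function $k \in \boC_c^\infty(B(0, 1))$, with integral one, such that $\hat{k} > 0$ everywhere. One may take the product of a Gaussian and a convolution square. Given a solution $\Psi$, we set $v = k * \Psi$, $j(v) = \Im(\bar{v} \nabla v)$, and
$$M_\varphi(\Psi, t) = \int_{\R^3} \Big( j(v) \cdot \nabla \varphi - \frac{1}{2} \eta(v) \varphi_t \Big)(t, x) dx.$$
We will see that the limits
$$R_\pm(\Psi, \varphi) = \lim_{t \to \pm \infty} M_\varphi(\Psi, t)$$
exist. The solution is said to be \emph{non-radiating} if both limits vanish for every test wave. Weak limits of a solution at large times are always non-radiating. This is the analogue of a property of the attractor in \cite{Tao}. The heart of the matter is

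\begin{theorem}
\label{liouville}
There exists a dense $G_\delta$ subset $\boG$ of $\boB$ such that, for any $\boV \in \boG$, every non-radiating solution to \eqref{GP} is either a constant, or of the form $e^{i \theta} Q(x - c t)$, where $Q$ is a soliton and $|c| \leq \sqrt{2}$.
\end{theorem}

The idea that generic perturbations destroy oscillating bound states, by coupling them to the continuous spectrum, goes back to Sigal \cite{Sigal}. Here we have to destroy all of them at once, without knowing anything about them. Given $\mu \in \boC_c^\infty(\R^3, \R^4)$ and a real function $g \in \boC_c^\infty(\R^4 \setminus \{ 0 \})$, we introduce the interactions
\begin{equation}
\label{echo}
\boW_n(\eta) = \frac{1}{n} \sum_{m = 1}^n \int_{\R^3} g(\mu * \eta)(x) \, (k * \eta)(x + y_m) dx, \qquad y_m = (2^m n^8, 0, 0).
\end{equation}
They have finite range. The norm of each integral in \eqref{echo} is bounded independently of $y_m$, so that $\| \boW_n \| \leq C(g, \mu)$. We also set, for any test wave $\psi$,
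$$I(\Psi; g, \mu, \psi) = \int_{\R \times \R^3} g \big( \mu * \eta(\Psi) \big) \psi.$$
This quantity measures the sound that the function $g(\mu * \eta)$ would emit, if it were used as a source in the linearized equation.

\begin{prop}
\label{silent}
Let $\boV_0$ be a finite range interaction, and let $\delta > 0$ be such that $\boV_n = \boV_0 + \delta \boW_n$ belongs to $\boB$ for any $n$. Let $U_n$ be non-radiating solutions for the interactions $\boV_n$, with uniformly bounded energy. Then, for any test wave $\psi$,
$$I(U_n; g, \mu, \psi) \to 0, \ {\rm as} \ n \to + \infty.$$
\end{prop}

The mechanism is as follows. The interaction $\delta \boW_n$ copies the source $g(\mu * \eta)$ at $n$ remote sites, with amplitude $\delta / n$. One of these sites carries an energy $O(1/n)$. The nonlinear terms at this site are a priori as large as the copy. However, they are $o(1/n)$ for a non-radiating solution. Nothing is then left to cancel the sound emitted by the copy, which must therefore be silent.

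By Baire's theorem, all the quantities $I$ vanish for the non-radiating solutions of a generic equation. Theorem \ref{liouville} then follows from

\begin{prop}
\label{rigid}
Let $\boV \in \boB$, and let $U$ be a solution such that $I(U; g, \mu, \psi) = 0$ for any $g$, $\mu$ and $\psi$. Then $U$ is either a constant, or of the form $e^{i \theta} Q(x - c t)$, where $Q$ is a soliton and $|c| \leq \sqrt{2}$.
\end{prop}

Section \ref{sect:2} collects the properties of solutions that hold for every interaction in $\boB$. Propositions \ref{silent} and \ref{rigid} are proved in Sections \ref{sect:3} and \ref{sect:4}. The three theorems and the corollary are derived in Section \ref{sect:5}.

\section{Properties of finite energy solutions}
\label{sect:2}

The constants implied by the symbol $\lesssim$ may depend on a bound for the energy, and on the auxiliary functions which have been fixed. In this section, they do not depend on $\boV \in \boB$. We write $V = \eta + N(\eta)$.

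\subsection{The Cauchy problem}

By \eqref{norm} and the Sobolev embedding theorem,
\begin{equation}
\label{boundN}
\| N(\eta) \|_{L^1} + \| N(\eta) \|_{H^2} + \| N(\eta) \|_{W^{2, \infty}} \leq C \| \eta \|_{L^2}^2.
\end{equation}
Differentiating the identity $\boV(\eta(\cdot + y)) = \boV(\eta)$, first for $\eta \in H^1$, we also obtain
\begin{equation}
\label{noforce}
\int_{\R^3} \eta \nabla N(\eta) = 0, \ \forall \eta \in L^2.
\end{equation}
If $u \in \boX^1$, then $||u| - 1| \leq |\eta(u)|$, so that $|u| - 1 \in H^1$ and $u \in L^\infty + L^6$. On any unit ball or cube $B$, we have
\begin{equation}
\label{local}
\| u \|_{L^6(B)} \lesssim 1, \qquad \| \eta(u) \|_{L^3(B)}^2 \lesssim \int_B e(u).
\end{equation}

\begin{proof}[Proof of Proposition \ref{cauchy}]
Consider first any solution $\Psi$. The previous bounds show that $V \Psi$ is bounded in $H^{-1}$, and that
$$\| \nabla(V \Psi) \|_{L^2 + L^{6/5}} \lesssim E(\Psi)^\frac{1}{2}.$$
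The endpoint Strichartz estimate \cite{KT} then gives $\nabla \Psi \in \boC^0(\R, L^2)$, and
\begin{equation}
\label{strichartz}
\| \nabla \Psi \|_{L^2([t, t + 1], L^6)} \lesssim \sup_s E(\Psi(s))^\frac{1}{2}.
\end{equation}
Since $\Psi_t$ is bounded in $H^{-1}$, the map $\Psi - \Psi(0)$ belongs to $\boC^0(\R, H^1)$, and its norm grows at most linearly. These arguments apply on any interval on which the energy is bounded.

Next set $v_0 = k * \Psi_0$, and $\Psi = v_0 + w$. The map $v_0$ is bounded, $\nabla v_0$ and $\eta(v_0)$ belong to every $H^s$, and $w(0) \in H^1$. When $\boV = 0$, the equation for $w$ is a subcritical Schr\"odinger equation with a polynomial nonlinearity of degree three. It is solved by contraction in $\boC^0([- T, T], H^1) \cap L^\frac{8}{3}([- T, T], W^{1, 4})$, with $T$ depending on $\| w(0) \|_{H^1}$, with continuous dependence on the data and persistence of $H^2$-regularity (see \cite{BS, Gerard}).

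The additional term is $N(\eta(v_0 + w)) (v_0 + w)$. The map $w \mapsto \eta(v_0 + w)$ is Lipschitz from bounded subsets of $H^1$ to $L^2$. By \eqref{norm} and \eqref{boundN}, the additional term is therefore Lipschitz on bounded subsets of $H^1$ and of $H^2$, and it is linearly bounded in $H^2$ on bounded subsets of $H^1$. Hence the same contraction applies. The Hamiltonian is conserved for $w \in H^2$ by differentiation, and in general by continuity. The solution is global in view of \eqref{coercive} and the linear bound above. It is unique, since any solution lies in the contraction space by \eqref{strichartz}.
\end{proof}

\subsection{Properties of the radiation}

We use the weights
$$\Lambda(t, x) = (1 + |t| + |x|)^{- \frac{3}{2}}, \qquad \lambda(t, x) = (1 + |t| + |x|)^{- \frac{5}{4}}.$$
Derivatives and translates of test waves are test waves. Their decay is given by

\begin{lemma}
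\label{dispersion}
Let $f \in \boC_c^\infty(\R^3 \setminus \{ 0 \})$ and $K \geq 1$. The test wave $\varphi_K$ with symbol $K^{-3} f(\cdot / K)$ satisfies
$$|\varphi_K(t, x)| \leq C \Lambda(K^2 t, K x),$$
where $C$ depends only on the support of $f$ and on bounds for finitely many of its derivatives.
\end{lemma}

\begin{proof}
After rescaling, the phase is $K x \cdot \xi + K^2 t \, \omega_K(|\xi|)$, where $\omega_K(r) = r (r^2 + 2 K^{-2})^{1/2}$. The derivatives $\omega_K'$ and $\omega_K''$ are bounded from below on compact subsets of $(0, + \infty)$, uniformly in $K$. Hence the Hessian of $\omega_K(|\xi|)$ is uniformly non-degenerate on the support of $f$. We apply the stationary phase estimate when $K |x| \leq C K^2 |t|$, and we integrate by parts otherwise.
\end{proof}

To any solution, we associate a local oscillation and a local energy,
$$a(t, x) = \min_{|z| = 1} \| \Psi(t) - z \|_{L^2(B(x, 1))}, \qquad b(t, x)^2 = \int_{B(x, 1)} \big( e(\Psi(t)) + |N(\eta(t))| \big).$$
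By the Poincar\'e inequality and \eqref{boundN},
\begin{equation}
\label{ab}
a \lesssim b \lesssim 1, \qquad \| V \|_{L^2(B(x, 1))} \lesssim b, \qquad \| \eta \|_{L^1(B(x, 1))} \lesssim a, \qquad \int_{\R^3} b^2 dx \lesssim 1.
\end{equation}
The next identity is a mollified form of Lighthill's acoustic analogy \cite{Lighthill}. Mollifying has the advantage that each quadratic term contains the factor $a$, which involves no derivative.

\begin{lemma}
\label{lighthill}
Let $\Psi$ be a solution, and $v = k * \Psi$. Then $|\nabla v| + |\eta(v)| + |j(v)| \lesssim a$, and $|v_t| \lesssim b$. Moreover, there exist functions $F_0$ and $F_1$, with $|F_0| + |F_1| \lesssim a b$, such that
\begin{equation}
\label{identity}
\frac{d}{dt} M_\varphi(\Psi, t) = \int_{\R^3} \big( k * N(\eta) \big) \Delta \varphi + \int_{\R^3} \big( F_0 \varphi_t + F_1 \cdot \nabla \varphi \big),
\end{equation}
for any test wave $\varphi$.
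\end{lemma}

\begin{proof}
Set $\sigma = \eta(v)$, $q = k * |\Psi|^2 - |v|^2$, and $r = k * (V \Psi) - (k * V) v$. Then
$$i v_t + \Delta v = \big( \sigma + q + k * N \big) v + r.$$
For any constant $z$, we have
$$q = k * |\Psi - z|^2 - |v - z|^2, \qquad r = k * \big( V (\Psi - z) \big) - (k * V) (v - z).$$
At a given point, we choose for $z$ the minimizer which defines $a$. Then $v - z$, $\sigma$ and their spatial derivatives are $O(a)$, while
$$|q| + |\nabla q| \lesssim a^2, \qquad |r| + |\nabla r| \lesssim a b, \qquad |k * N| + |\nabla k * N| \lesssim b^2.$$
The bounds on $v$ follow. The balance laws for the mass and the momentum of $v$ are
\begin{equation}
\label{balance}
\sigma_t + 2 \div j(v) = - 2 F_0, \qquad j(v)_t + \nabla \sigma - \frac{1}{2} \nabla \Delta \sigma = - \nabla (k * N) + F_1,
\end{equation}
where $F_0 = - \Im(\bar{v} r)$, and
$$F_1 = - 2 \div \Re(\nabla \bar{v} \otimes \nabla v) - \sigma \nabla (\sigma + k * N) - |v|^2 \nabla q + \Re(\bar{r} \nabla v - \bar{v} \nabla r).$$
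All these terms are $O(a b)$. We multiply the equations in \eqref{balance} by $- \frac{1}{2} \varphi_t$ and $\nabla \varphi$ respectively, and integrate. The linear terms cancel because $\varphi_{tt} = 2 \Delta \varphi - \Delta^2 \varphi$.
\end{proof}

Lemmas \ref{dispersion} and \ref{lighthill} yield
\begin{equation}
\label{derivative}
\Big| \frac{d}{dt} M_\varphi(\Psi, t) \Big| \lesssim \int_{\R^3} b^2 \Lambda \, dx \lesssim (1 + |t|)^{- \frac{3}{2}}.
\end{equation}
Hence the limits $R_\pm$ exist, and
\begin{equation}
\label{tail}
\big| M_\varphi(\Psi, \pm t) - R_\pm(\Psi, \varphi) \big| \lesssim (1 + t)^{- \frac{1}{2}}, \ \forall t \geq 0.
\end{equation}
Since $\eta(v)$ and $j(v)$ are bounded in $L^2$, we also have
\begin{equation}
\label{Rbound}
|R_\pm(\Psi, \varphi)| \lesssim \| f \|_{L^2},
\end{equation}
for all the symbols $f$ supported in a given compact set. We measure the radiation exchanged around time $t$ by
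$$r_\varphi(\Psi, t) = \sup_{x \in \R^3} \max_\pm \big| R_\pm \big( \Psi(t + \cdot, x + \cdot), \varphi \big) \big|.$$

\begin{lemma}
\label{bessel}
Let $\Psi$ be a solution, and let $(t_l)$ be times such that $|t_l - t_m| \geq 1$ for $l \neq m$. Then, for any test wave $\varphi$,
$$\sum_l r_\varphi(\Psi, t_l)^2 \lesssim 1.$$
In particular, $r_\varphi(\Psi, t) \to 0$, as $|t| \to + \infty$.
\end{lemma}

\begin{proof}
Let $x_l$ be arbitrary points. We have $R_\pm(\Psi(t_l + \cdot, x_l + \cdot), \varphi) = R_\pm(\Psi, \varphi_l)$, where $\varphi_l$ has symbol $f_l = e^{- i (x_l \cdot \xi + t_l \omega)} f$. Lemma \ref{dispersion}, applied to $|f|^2$, gives
$$|\langle f_l, f_m \rangle_{L^2}| \lesssim (1 + |t_l - t_m|)^{- \frac{3}{2}}.$$
By Schur's test, $\| \sum \alpha_l f_l \|_{L^2}^2 \lesssim \sum |\alpha_l|^2$ for any finite family of coefficients. The conclusion follows from \eqref{Rbound} by duality.
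\end{proof}

We next record the compactness of the set of solutions.

\begin{lemma}
\label{compact}
Assume that $\boV_n \to \boV$ in $\boB$, and let $\Psi_n$ be solutions for $\boV_n$ such that $E(\Psi_n(t)) \leq E_0$ for any $t$. Up to a subsequence, $\Psi_n$ converges in $\boC^0_\loc(\R, L^4_\loc)$ to a solution $\Psi$ for $\boV$, with the same energy bound. Moreover,
$$R_\pm(\Psi_n, \varphi) \to R_\pm(\Psi, \varphi), \quad {\rm and} \quad I(\Psi_n; g, \mu, \psi) \to I(\Psi; g, \mu, \psi).$$
\end{lemma}

\begin{proof}
The maps $\Psi_n$ are bounded in $H^1_\loc$, and $\partial_t \Psi_n$ in $H^{-1}$. The convergence and the energy bound follow from the theorems of Rellich and Ascoli, and from lower semicontinuity.

For any $t$, $\eta(\Psi_n(t)) \rightharpoonup \eta(\Psi(t))$ in $L^2$. Hence the convolutions $\mu * \eta(\Psi_n(t))$ converge boundedly and locally uniformly. So does $N(\eta(\Psi_n(t)))$ for a fixed interaction of the form \eqref{range}. Such interactions approximate $\boV$, and $\boV_n \to \boV$, so that \eqref{norm} allows us to pass to the limit in the equation.

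For fixed $t$, $M_\varphi(\Psi_n, t)$ converges, since $\varphi(t)$ is a Schwartz function. The convergence of $R_\pm$ follows from \eqref{tail}. That of $I$ follows by dominated convergence, since $|g(y)| \lesssim |y|^2$, so that
\begin{equation}
\label{source}
\int_{\R^3} |g(\mu * \eta)| \, dx \lesssim 1,
\end{equation}
while $|\psi| \lesssim (1 + |t|)^{- 3/2}$.
\end{proof}

\subsection{Travelling waves with small energy}

Let $Q(x - c t)$ be a solution. By \eqref{strichartz}, $\nabla Q \in L^2 \cap L^6$. Hence $Q - z \in W^{1, 6}$ for some constant $z$ of modulus one, so that $Q$ is bounded and tends to $z$ at infinity. A non-constant profile is therefore a soliton, up to a constant phase. The following lemma and its proof are adapted from \cite{BGS}.

\begin{lemma}
\label{gap}
There exists $E_* > 0$ such that $E(Q) \geq E_*$, for any $\boV \in \boB$ and any soliton $Q$ with speed $|c| \leq \sqrt{2}$.
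\end{lemma}

\begin{proof}
Assume that $E = E(Q)$ is small. By \eqref{strichartz} and the Sobolev embedding theorem, $\| \eta \|_{L^\infty} \lesssim E^{1/2}$. We may therefore write $Q = |Q| e^{i \theta}$, and the equation becomes
\begin{equation}
\label{polar}
\Delta \theta - \frac{1}{2} c \cdot \nabla \eta = - \div(\eta \nabla \theta), \qquad \frac{1}{2} \Delta \eta - \eta + c \cdot \nabla \theta = h,
\end{equation}
where $h = |\nabla Q|^2 + \eta^2 + |Q|^2 N(\eta) - \eta \, c \cdot \nabla \theta$ satisfies $\| h \|_{L^1} \lesssim E$. Testing the first equation with $\theta$ gives $\| \nabla \theta \|_{L^2} \lesssim \| \eta \|_{L^2}$. Testing the second one with $\eta$ gives $\| \nabla \eta \|_{L^2}^2 \lesssim \| \eta \|_{L^2}^2 + E^{3/2}$. Hence
$$E \lesssim \| \eta \|_{L^2}^2 + E^\frac{3}{2}.$$
On the other hand, we eliminate $\Delta \theta$ in \eqref{polar} to obtain
$$\big( |\xi|^4 + 2 |\xi|^2 - (c \cdot \xi)^2 \big) |\hat{\eta}(\xi)| \lesssim |\xi|^2 E.$$
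Thus $|\hat{\eta}(\xi)| \lesssim E (|\xi|^2 + 2 \sin^2 \vartheta)^{-1}$, where $\vartheta$ is the angle between $\xi$ and an axis containing $c$. The square of the last factor has an integral $O(\min \{ \rho^{-2}, \rho^{-4} \})$ with respect to the angles at $|\xi| = \rho$. It is therefore integrable on $\R^3$, and $\| \eta \|_{L^2} \lesssim E$. We conclude that $E \lesssim E^{3/2}$, which bounds $E > 0$ from below.
\end{proof}

\section{Proof of Proposition \ref{silent}}
\label{sect:3}

In this section, the constants may also depend on $\boV_0$, $g$ and $\mu$, but not on $n$. We set $\eta_n = \eta(U_n)$, and $S_n = g(\mu * \eta_n)$. The gradient of $\boV_n$ at $\eta_n$ is
\begin{equation}
\label{gradient}
N_n = N_0(\eta_n) + \frac{\delta}{n} \sum_{l = 1}^n (k * S_n)(\cdot - y_l) + B_n,
\end{equation}
where
$$B_n = \frac{\delta}{n} \sum_{l = 1}^n \sum_{i = 1}^4 \check{\mu}_i * \Big( \partial_i g(\mu * \eta_n) \, (k * \eta_n)(\cdot + y_l) \Big).$$
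Integrals without any indication are taken over $\R \times \R^3$. The proof has three steps.

\begin{step}
\label{step1}
There exists an index $m = m(n)$ such that the local energy $b_n$ of the translated solution $\Psi_n = U_n(\cdot, \cdot + y_m)$ satisfies
\begin{equation}
\label{quiet}
\int \Big( b_n(t, x)^2 + \sum_{l \neq m} |S_n(t, x + y_m - y_l)| \Big) \lambda(t, x) \lesssim \frac{1}{n}.
\end{equation}
\end{step}

Consider a set $P$ of at most $n^2$ points, whose mutual distances are at least $n^8$. Any $x$ is at distance less than $n^8 / 2$ from at most one of them. Hence
$$\int_\R \sup_x \sum_{p \in P} \lambda(t, x - p) dt \leq \int_\R \Big( (1 + |t|)^{- \frac{5}{4}} + n^2 \Big( \frac{n^8}{2} + |t| \Big)^{- \frac{5}{4}} \Big) dt \lesssim 1.$$
This applies to the points $y_m$. It also applies to the points $y_m - y_l$ with $m \neq l$, since the integers $2^m - 2^l$ are pairwise distinct. By \eqref{ab} and \eqref{source}, the sum over $m$ of the left-hand sides of \eqref{quiet} is therefore bounded. It remains to choose the smallest of the $n$ terms.

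\begin{step}
\label{step2}
The local oscillation $a_n$ of $\Psi_n$ satisfies
\begin{equation}
\label{flat}
n \int a_n^2 \Lambda \to 0, \ {\rm as} \ n \to + \infty.
\end{equation}
\end{step}

By \eqref{ab} and \eqref{quiet}, the region $|t| + |x| \geq \rho$ contributes $O(\rho^{- 1/4})$ to \eqref{flat}. It is therefore sufficient to prove that any subsequence has a further subsequence along which $\sqrt{n} \, a_n \to 0$ in $L^2_\loc(\R^4)$.

Set $v_n = k * \Psi_n$. By Lemma \ref{lighthill} and \eqref{quiet}, the functions $\partial_t v_n$, $\nabla v_n$, $\nabla \Psi_n$, $\Psi_n - v_n$ and $|\Psi_n| - 1$ are $O(n^{- 1/2})$ in $L^2_\loc(\R^4)$. We apply the Poincar\'e inequality to $v_n$ on balls of $\R^4$. After multiplying $\Psi_n$ by a constant of modulus one, we obtain
$$\Psi_n = 1 + n^{- \frac{1}{2}} w_n,$$
where $w_n$ is bounded in $L^2_\loc(\R, H^1_\loc)$. In view of the equation, \eqref{local} and \eqref{ab}, $\partial_t w_n$ is bounded in $L^2_\loc(\R, H^{-1}_\loc)$. By the Aubin-Lions lemma, $w_n$ converges to some $w$ in $L^2_\loc(\R^4)$, up to a subsequence. Consequently,
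$$\sqrt{n} \, \eta(\Psi_n) \to 2 \Re w, \qquad \sqrt{n} \, \eta(v_n) \to 2 k * \Re w, \qquad \sqrt{n} \, j(v_n) \to k * \nabla \Im w,$$
in $L^1_\loc(\R^4)$. These three sequences, as well as $\nabla w_n$, are bounded in $L^2(\lambda \, dt dx)$ by \eqref{quiet}. In particular,
\begin{equation}
\label{weighted}
\int \big( |\Re w|^2 + |\nabla w|^2 \big) \lambda < + \infty.
\end{equation}

We now use that $\Psi_n$ is non-radiating. Integrating the first inequality in \eqref{derivative} from $- \infty$, we deduce from \eqref{quiet} that $|M_\varphi(\Psi_n, t)| \lesssim 1/n$, for any $t$. Hence $\sqrt{n} \, M_\varphi(\Psi_n, \cdot)$ tends to $0$. The weighted bounds and the rapid decay of $\varphi(t)$ allow us to pass to the limit, so that
$$\int_{\R^3} \Big( (k * \nabla \Im w) \cdot \nabla \varphi - (k * \Re w) \varphi_t \Big) dx = 0,$$
for almost every $t$. By separability, the exceptional set of times can be chosen independently of $\varphi$. Since $\hat{k}$ does not vanish, this means that
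$$\widehat{\Delta \Im w(t)} + i \omega \, \widehat{\Re w(t)} = 0 \ \ {\rm on} \ \R^3 \setminus \{ 0 \}.$$
Both functions are real, and $\omega$ is even. The same identity therefore holds with $- i$ in place of $i$, and both terms vanish. Hence the Fourier transforms of the tempered distributions $\Re w(t)$ and $\nabla \Im w(t)$ are supported at the origin, that is, these functions are polynomials. They vanish by \eqref{weighted}, since $\lambda(t, \cdot)$ is not integrable on $\R^3$.

Thus $w = i \vartheta(t)$, for some real function $\vartheta \in L^2_\loc(\R)$. Choosing $z = \exp(i \vartheta(t) / \sqrt{n})$ in the definition of $a_n$, we are led to
$$\sqrt{n} \, a_n(t, x) \leq \big\| w_n(t) - \sqrt{n} \big( e^{i \vartheta(t) / \sqrt{n}} - 1 \big) \big\|_{L^2(B(x, 1))}.$$
The right-hand side tends to $0$ in $L^2_\loc(\R^4)$ by dominated convergence. This proves \eqref{flat}.

\begin{step}
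Conclusion.
\end{step}

Since $\hat{k} > 0$, there exists a test wave $\varphi$ such that $k * k * \Delta \varphi = \psi$. We integrate \eqref{identity} for $\Psi_n$ over $\R$. The left-hand side gives $0$, because $\Psi_n$ is non-radiating. By \eqref{quiet}, \eqref{flat} and the Cauchy-Schwarz inequality, we obtain
\begin{equation}
\label{last}
\bigg| \int N_n(t, x + y_m) \, (k * \Delta \varphi)(t, x) \bigg| \lesssim \int a_n b_n \Lambda = o \Big( \frac{1}{n} \Big).
\end{equation}
We insert \eqref{gradient} in this estimate. Let $G$ be the function defining $\boV_0$. We have $|\nabla G(y)| \lesssim |y|^2$ and $|\nabla g(y)| \lesssim |y|^2$, while $k * \eta_n$ is bounded. Hence, by \eqref{ab}, there exists a radius $\rho$, independent of $n$, such that
$$\big( |N_0(\eta_n)| + |B_n| \big)(t, x + y_m) \lesssim \| \eta(\Psi_n(t)) \|_{L^1(B(x, \rho))}^2 \lesssim \int_{B(x, \rho + 1)} a_n(t, \cdot)^2.$$
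These two terms contribute $o(1/n)$ to the integral in \eqref{last}, in view of \eqref{flat}. The terms with $l \neq m$ in \eqref{gradient} contribute at most
$$\frac{\delta}{n} \int \sum_{l \neq m} |S_n(t, x + y_m - y_l)| \, |\psi(t, x)| \lesssim \frac{\delta}{n^2},$$
by \eqref{quiet}. The only remaining term is the one with $l = m$. It is equal to
$$\frac{\delta}{n} \int S_n \psi = \frac{\delta}{n} I(U_n; g, \mu, \psi).$$
This quantity is therefore $o(1/n)$, and Proposition \ref{silent} is proved. \qed

\section{Proof of Proposition \ref{rigid}}
\label{sect:4}
\setcounter{step}{0}

We first show that the density moves rigidly, and then recover the phase. Set $\eta = \eta(U)$. We recall that $U \in \boC^0(\R, H^1_\loc)$, and that $\eta_t = - 2 \div j(U)$. Hence, for any $\mu \in \boC_c^\infty$, the function $\mu * \eta$ is of class $\boC^1$ on $\R^4$, with bounded derivatives.

\begin{step}
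\label{dependent}
For any $t$, the four distributions $\partial_t \eta(t)$, $\partial_1 \eta(t)$, $\partial_2 \eta(t)$ and $\partial_3 \eta(t)$ are linearly dependent.
\end{step}

Assume that they are independent at some time $t_0$. We can then choose $\mu \in \boC_c^\infty(\R^3, \R^4)$ so that the $\boC^1$ map
$$Y = \mu * \eta : \R^4 \to \R^4$$
has an invertible differential at $(t_0, 0)$. In particular, its range contains a non-empty open set. Its critical values form a null set by Sard's theorem. We denote by $z = (t_z, x_z)$ the points of $\R^4$.

By \eqref{source}, the image under $Y$ of the measure $(1 + |t_z|)^{- 3/2} dz$ is finite on compact subsets of $\R^4 \setminus \{ 0 \}$. By assumption, the image of $\psi \, dz$ vanishes on $\R^4 \setminus \{ 0 \}$, for any test wave $\psi$. We restrict these measures to the regular values of $Y$, and compute their densities by the area formula. For almost every $y$, we find
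\begin{equation}
\label{fibre}
\sum_{Y(z) = y} \frac{(1 + |t_z|)^{- \frac{3}{2}}}{|\det DY(z)|} < + \infty, \qquad {\rm and} \qquad \sum_{Y(z) = y} \frac{\psi(z)}{|\det DY(z)|} = 0.
\end{equation}

Fix a symbol $f$ with integral one, and consider the test waves $\varphi_K$ in Lemma \ref{dispersion}. We choose a regular value $y \neq 0$ in the range of $Y$ such that \eqref{fibre} holds for the countably many test waves $\psi = \varphi_K(\cdot - z')$, where $K \geq 1$ is an integer and $z'$ is a rational point. By Lemma \ref{dispersion} and dominated convergence, it then holds for any $z' \in \R^4$. We take $z'$ such that $Y(z') = y$, and let $K \to + \infty$. Since $\varphi_K(0) = 1$, whereas $\varphi_K(z) \to 0$ for $z \neq 0$, dominated convergence yields
$$|\det DY(z')|^{-1} = 0,$$
which is absurd.

\begin{step}
There exists $\gamma \in \boC^1(\R, \R^3)$, with bounded derivative $c(t)$, such that $\eta(t, \cdot + \gamma(t))$ does not depend on $t$.
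\end{step}

If $\eta \equiv 0$, we take $\gamma = 0$. Otherwise, let $T$ be a connected component of the open set of times at which $\eta(t) \neq 0$. A non-zero function in $L^2$ is not invariant in any direction, so that its three partial derivatives are independent. By Step \ref{dependent}, there exists a unique vector $c(t)$ such that
$$\eta_t + c(t) \cdot \nabla \eta = 0, \ \forall t \in T.$$
Given $t_0 \in T$, choose $\mu \in \boC_c^\infty(\R^3, \R^3)$ so that the matrix $\nabla(\mu * \eta)(t_0, 0)$ is invertible. Convolving the previous identity with $\mu$ shows that $c$ is continuous near $t_0$. Let $\gamma$ be the primitive of $c$ which vanishes at $t_0$. Then $\eta(t, \cdot + \gamma(t)) = \eta(t_0)$ on $T$. In particular, the invertible matrix $\nabla(\mu * \eta)(t, \gamma(t))$ is constant, so that $c$ is bounded. At a finite endpoint of $T$, $\gamma$ would have a limit, and $\eta$ would be a translate of $\eta(t_0) \neq 0$. Hence $T = \R$.

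\medskip
From now on, we work with $w(t, x) = U(t, x + \gamma(t))$, and set $j(t) = j(w(t))$. The functions $\varrho = |w|$, $\eta = \varrho^2 - 1$, $N = N(\eta)$ and $V = \eta + N$ do not depend on $t$, and
\begin{equation}
\label{frame}
i w_t - i c(t) \cdot \nabla w + \Delta w = V w, \qquad \div j(t) = \frac{1}{2} c(t) \cdot \nabla \eta.
\end{equation}
By \eqref{strichartz}, $\varrho - 1 \in W^{1, 6}$. Hence $\varrho$ is continuous and bounded, and $\varrho \geq \frac{1}{2}$ outside some ball $B(0, \rho_0)$. We consider the open set $\Omega = \{ \varrho > 0 \}$.

\begin{step}
The current $j(t)$ and the speed $c(t)$ do not depend on $t$.
\end{step}

On any ball contained in $\Omega$, the map $w(t) / \varrho$ has a lifting in $H^1$ (see \cite{BZ}), whose gradient is $j(t) / \varrho^2$. This vector field is therefore curl-free in $\Omega$. Its periods along the loops of $\Omega$, computed after mollification, belong to $2 \pi \Z$. They are continuous in $t$, hence constant. Given two times $s$ and $t$, we may thus write
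$$j(t) - j(s) = \varrho^2 \nabla \chi \ \ {\rm in} \ \Omega,$$
for some $\chi \in H^1_\loc(\Omega)$, with $\varrho \nabla \chi \in L^2(\Omega)$. Subtracting a constant, we may assume that $\chi$ is in $L^6$ outside a ball. Notice that $j$ vanishes outside $\Omega$.

Set $\mathbf{e} = c(t) - c(s)$. Let $X$ be a smooth, divergence-free vector field, with compact support, which is equal to $\mathbf{e}$ on the unit ball. We set $X_\rho = X(\cdot / \rho)$ for $\rho > 2 \rho_0$. We first show that
\begin{equation}
\label{momentum}
\int_{\R^3} \big( j(t) - j(s) \big) \cdot X_\rho \to 0, \ {\rm as} \ \rho \to + \infty.
\end{equation}
The momentum balance for $U$ is
$$j(U)_t + 2 \div \Re(\nabla \bar{U} \otimes \nabla U) + \nabla \Big( V + \frac{\eta^2}{2} - \frac{\Delta \eta}{2} \Big) + \eta \nabla N = 0.$$
It is justified by mollification, since $U$ and $V U$ are bounded in $H^1_\loc$. Testing it with $X_\rho(x - \gamma(\tau))$ eliminates the gradient, and gives
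$$\frac{d}{d\tau} \int_{\R^3} j \cdot X_\rho = 2 \int_{\R^3} \Re(\nabla \bar{w} \otimes \nabla w) : \nabla X_\rho - \int_{\R^3} j \cdot (c \cdot \nabla) X_\rho - \int_{\R^3} \eta \nabla N \cdot X_\rho.$$
The first integral on the right-hand side is $O(1 / \rho)$. The third one is independent of $\tau$, and tends to $0$ by \eqref{noforce}. For the second one, we use that the exterior of $B(0, \rho_0)$ is simply connected. We may write there $j = \nabla \theta + \eta \nabla \theta$, with $\eta \nabla \theta$ bounded in $L^1$. The field $(c \cdot \nabla) X_\rho$ is divergence-free and compactly supported in this region, so that $\nabla \theta$ does not contribute. The second integral is therefore also $O(1 / \rho)$, and \eqref{momentum} follows.

Consider now the vector field
$$Z = j(t) - j(s) - \frac{1}{2} \varrho^2 X_\rho - \frac{1}{2} \eta \, (\mathbf{e} - X_\rho).$$
It is divergence-free by \eqref{frame}, and $Z / \varrho \in L^2(\Omega)$. We claim that $\int_\Omega Z \cdot \nabla \chi = 0$. To see this, we test $\div Z = 0$ with
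$$\chi_M \, \beta(\varrho / \varepsilon) \, \zeta(x / L).$$
Here $\chi_M$ is the truncation of $\chi$ at the levels $\pm M$, the smooth function $\beta$ vanishes near $0$ and is equal to $1$ on $[1, + \infty)$, and $\zeta \in \boC_c^\infty(\R^3)$ is equal to $1$ near the origin. The term involving $\beta'$ is bounded by
$$C M \int_{0 < \varrho < \varepsilon} \frac{|Z|}{\varrho} |\nabla \varrho|,$$
and vanishes as $\varepsilon \to 0$. The term involving $\nabla \zeta$ then vanishes as $L \to + \infty$, since $Z \in L^2$ and $\chi$ is in $L^6$ outside a ball. Letting $M \to + \infty$ proves the claim, that is
$$\int_\Omega \varrho^2 |\nabla \chi|^2 = \frac{1}{2} \int_{\R^3} \big( j(t) - j(s) \big) \cdot X_\rho + \frac{1}{2} \int_{|x| > \rho} \eta \, (\mathbf{e} - X_\rho) \cdot \nabla \chi.$$
The right-hand side tends to $0$ as $\rho \to + \infty$. Hence $j(t) = j(s)$. By \eqref{frame}, $\mathbf{e} \cdot \nabla \eta = 0$. If $\eta \neq 0$, this gives $\mathbf{e} = 0$, while $\mathbf{e} = 0$ by construction otherwise.

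\begin{step}
The map $w$ does not depend on $t$.
\end{step}

Let $Q = w(0)$. By the previous step, the quotient $w(t) / Q$ is a constant $z_i(t)$ of modulus one on each connected component $\Omega_i$ of $\Omega$. We test \eqref{frame} with a function supported in $\Omega_i$ and not orthogonal to $Q$. This gives a linear differential equation with constant coefficient for $z_i$, so that $z_i(t) = e^{i \nu_i t}$ for some $\nu_i \in \R$.

Given $\nu \in \R$, the averages $\frac{1}{\tau} \int_0^\tau e^{- i \nu t} w(t) dt$ are bounded in $H^1_\loc$. As $\tau \to + \infty$, they converge boundedly to the map $Q_\nu$ which is equal to $Q$ on the components with $\nu_i = \nu$, and to $0$ elsewhere. Averaging \eqref{frame}, we obtain
\begin{equation}
\label{elliptic}
- i c \cdot \nabla Q_\nu + \Delta Q_\nu = (V + \nu) Q_\nu \ \ {\rm on} \ \R^3.
\end{equation}
Let $\nu_\infty$ be the frequency of the unbounded component. If $\nu \neq \nu_\infty$, then $Q_\nu$ has compact support. Since $V$ is bounded, $Q_\nu$ vanishes by unique continuation (see \cite[Section 17.2]{Hormander}). Hence $Q = Q_{\nu_\infty}$. If $\nu_\infty \neq 0$, then \eqref{elliptic} gives $Q \in H^{-1}$. As $\nabla Q \in L^2$, this implies $Q \in L^2$, whereas $\varrho$ tends to $1$ at infinity. Therefore $\nu_\infty = 0$, and $w \equiv Q$.

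Up to a translation, we have proved that $U(t, x) = Q(x - c t)$. If $\eta = 0$, then $Q$ is bounded and harmonic, hence constant. Otherwise, $Q$ is a soliton up to a constant phase.

\begin{step}
If $\eta \neq 0$, then $|c| \leq \sqrt{2}$.
\end{step}

Choose $\mu$ and $g \geq 0$ such that $S = g(\mu * \eta)$ is not identically zero. This function has compact support, and $\hat{S}(0) > 0$. Set $\Theta(\xi) = \omega(\xi) + c \cdot \xi$. On the set $\Sigma = \{ \xi \neq 0, \ \Theta(\xi) = 0 \}$, the radial derivative of $\Theta$ is $|\xi|^2 / \sqrt{2 + |\xi|^2} > 0$. Hence $\Sigma$ is a smooth surface. For a test wave $\psi$ with symbol $f$, Fourier inversion in time gives
$$0 = I(U; g, \mu, \psi) = \int_\R \int_{\R^3} e^{i t \Theta(\xi)} \hat{S}(- \xi) f(\xi) d\xi dt = 2 \pi \int_\Sigma \frac{\hat{S}(- \xi) f(\xi)}{|\nabla \Theta(\xi)|}.$$
Since $f$ is arbitrary, $\hat{S}(- \cdot)$ vanishes on $\Sigma$. If $|c| > \sqrt{2}$, then $\Sigma$ accumulates at the origin, which contradicts $\hat{S}(0) > 0$. The proof of Proposition \ref{rigid} is complete. \qed

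\section{Proofs of Theorems \ref{resolution}, \ref{uniform} and \ref{liouville}}
\label{sect:5}

\begin{proof}[Proof of Theorem \ref{liouville}]
Given $g$, $\mu$, $\psi$ and an integer $p \geq 1$, let $\boO(g, \mu, \psi, p)$ be the set of interactions $\boV \in \boB$ such that
$$|I(U; g, \mu, \psi)| < \frac{1}{p}$$
for every non-radiating solution $U$ with $\sup_t E(U(t)) \leq p$. Its complement is closed by Lemma \ref{compact}.

We check that this set is dense. Let $\boV_0 \in \boB$ have finite range, and let $\delta > 0$ be small. By Proposition \ref{silent}, $\boV_0 + \delta \boW_n$ belongs to $\boO(g, \mu, \psi, p)$ for $n$ large enough. This interaction is at distance at most $C(g, \mu) \delta$ from $\boV_0$, and the finite range interactions are dense in $\boB$.

We define $\boG$ as the intersection of these sets, where $p \geq 1$ is arbitrary, while $g$, $\mu$ and the symbol of $\psi$ range over countable dense subsets of the corresponding spaces $\boC_c^\infty$. By Baire's theorem, $\boG$ is a dense $G_\delta$. Let $\boV \in \boG$, and let $U$ be non-radiating. The quantity $I(U; g, \mu, \psi)$ is continuous in each of its last three arguments, by \eqref{source}, Lemma \ref{dispersion}, and the inequality
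$$|g(y) - g(\tilde{y})| \lesssim (|y| + |\tilde{y}|) |y - \tilde{y}|.$$
Hence it vanishes identically, and Proposition \ref{rigid} applies.
\end{proof}

We now fix $\boV \in \boG$, and a sequence of test waves $(\varphi_i)$ whose symbols are dense in $\boC_c^\infty(\R^3 \setminus \{ 0 \})$. Theorems \ref{resolution} and \ref{uniform} both rely on

\begin{lemma}
\label{decomposition}
Let $\Psi_n$ be solutions such that $H(\Psi_n) \leq H_0$, and $r_{\varphi_i}(\Psi_n, 0) \to 0$ for any $i$. Up to a subsequence, there exist $J \geq 0$, solitons $Q_j$ with speeds $|c_j| \leq \sqrt{2}$, and points $x_n^j$ with $|x_n^i - x_n^j| \to + \infty$ for $i \neq j$, such that $\sum_j H(Q_j) \leq H_0$, and
\begin{equation}
\label{conv}
\sup_{|s| \leq A} d_A \big( \Psi_n(s), \Pi_n(s) \big) \to 0, \qquad {\rm where} \ \ \Pi_n(s) = \prod_{j = 1}^J Q_j(\cdot - x_n^j - c_j s),
\end{equation}
for any $A > 0$.
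\end{lemma}

\begin{proof}
Let $(y_n)$ be any sequence of points. By Lemma \ref{compact} and \eqref{Rbound}, a subsequence of $\Psi_n(\cdot, \cdot + y_n)$ converges to a non-radiating solution. By Theorem \ref{liouville}, the limit is either a constant, or a travelling soliton up to a constant phase.

We select sequences $(x_n^j)$ successively, passing each time to a subsequence. Each new sequence is required to diverge from the previous ones, and to have a non-constant limit $e^{i \theta_j} Q_j(x - c_j t)$. By lower semicontinuity on disjoint balls,
\begin{equation}
\label{fatou}
\sum_j E(Q_j) \leq \liminf_{n \to + \infty} E(\Psi_n(0)) \leq 2 H_0.
\end{equation}
In view of Lemma \ref{gap}, the process stops after $J \leq 2 H_0 / E_*$ steps. At that stage, all the limits along points which diverge from every $x_n^j$ are constants of modulus one.

Let $|s_n| \leq A$, and let $(y_n)$ be arbitrary. Along a subsequence, either $y_n - x_n^j$ converges for one index $j$, or $y_n$ diverges from every $x_n^j$. Recall that the solitons tend to $1$ at infinity. In both cases, $\Psi_n(s_n, \cdot + y_n)$ and $\Pi_n(s_n, \cdot + y_n)$ therefore have the same limit in $L^4_\loc$, up to a constant phase. Hence the first term in $d_A$ tends to $0$, uniformly for $|s| \leq A$.

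It follows that $D_n = |\Psi_n(s)|^2 - |\Pi_n(s)|^2$ tends to $0$ in $L^2(B)$, uniformly with respect to $s$ and to the cubes $B$ of the unit lattice. By \eqref{local}, the sum $\sum_B \| D_n \|_{L^3(B)}^2$ is bounded. Interpolating, we obtain
$$\| D_n \|_{L^{5/2}(\R^3)}^\frac{5}{2} \leq \sup_B \| D_n \|_{L^{5/2}(B)}^\frac{1}{2} \sum_B \| D_n \|_{L^3(B)}^2 \to 0,$$
which proves \eqref{conv}.

In particular, $\eta(\Psi_n(0)) - \sum_j \eta(Q_j)(\cdot - x_n^j)$ tends to $0$ in $L^{5/2}$. Its convolution with any $\mu \in \boC_c^\infty$ then tends to $0$ in $L^3$. For an interaction of the form \eqref{range}, we have $|\nabla G(y)| \lesssim |y|^2$, so that
$$\boV \big( \eta(\Psi_n(0)) \big) \to \sum_j \boV \big( \eta(Q_j) \big).$$
This convergence extends to any $\boV \in \boB$ by density and \eqref{norm}. Adding it to \eqref{fatou} gives $\sum_j H(Q_j) \leq H_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resolution}]
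By Lemma \ref{bessel}, the solutions $\Psi_n = \Psi(t_n + \cdot)$ satisfy the assumptions of Lemma \ref{decomposition}, with $H_0 = H(\Psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
There exists an integer $p$ such that the conclusion \eqref{good} holds at time $t$, for suitable solitons, whenever
$$H(\Psi) \leq H_0, \qquad {\rm and} \qquad \max_{i \leq p} r_{\varphi_i}(\Psi, t) \leq \frac{1}{p}.$$
Otherwise, after translations in time, we would find a sequence of solutions which satisfies the assumptions of Lemma \ref{decomposition}, and for which the conclusion fails at time $0$. This is impossible, since the solitons $Q_j(\cdot - x_n^j)$ satisfy \eqref{good} for large $n$.

Given a solution, consider a set of times at which the conclusion fails, and whose mutual distances are at least one. By Lemma \ref{bessel}, its cardinality is bounded in terms of $p$ and $H_0$. The intervals of length two centered at the points of a maximal set of this kind cover all the exceptional times.
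\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
If $\Psi$ is periodic up to a translation and a phase, then $r_\varphi(\Psi, \cdot)$ is periodic. It vanishes by Lemma \ref{bessel}, so that $\Psi$ is non-radiating, and $(iii)$ follows from Theorem \ref{liouville}. Applied to a soliton, the same argument gives $|c| \leq \sqrt{2}$. Hence $H_* \geq E_* / 2$ by Lemma \ref{gap}. If $H(\Psi) < H_*$, then $J = 0$ in Theorem \ref{resolution} for any sequence of times, which proves $(ii)$.

It remains to show that solitons exist. For a solution with values in $1 + H^1$, the momentum
$$P(\Psi) = \int_{\R^3} \Im \big( (\bar{\Psi} - 1) \nabla \Psi \big)$$
is conserved. Indeed, its derivative is $\int V \nabla \eta = 0$ for solutions in $1 + H^2$, by \eqref{noforce}, and the general case follows by continuity.

Assume that $J = 0$ along some sequence $(t_n)$. For large $n$, the map $v = k * \Psi(t_n)$ then satisfies $\frac{1}{2} \leq |v| \leq 2$. Hence $v = |v| e^{i \theta}$, with $\theta \in H^1$. Since $\theta - \Im v \in W^{1, 1}$, we have
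$$|P(v)| = \bigg| \int_{\R^3} \eta(v) \nabla \theta \bigg| \leq C E(\Psi(t_n)),$$
where $C$ depends only on $k$. By Plancherel's formula, we also have $|P(\Psi(t_n)) - P(v)| \leq C \| \nabla \Psi(t_n) \|_{L^2}^2$. In view of \eqref{coercive}, we are led to
$$|P(\Psi(0))| \leq C E(\Psi(0)).$$
However, the vortex rings of radius $\rho$ used as test functions in \cite{BOS, Maris} belong to $1 + H^1$, have an energy $O(\rho \ln \rho)$, and have a momentum of order $\rho^2$. For such initial data, with $\rho$ large, we therefore have $J \geq 1$ along any sequence of times.
\end{proof}

\end{document}
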